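\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lie}{{\cal L}}
\begin{document}

\begin{center}
{\LARGE Anomaly freedom, covariance and black-hole line elements in canonical gravity without symmetry reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In symmetry-reduced models of loop quantum gravity, closed constraint brackets do not guarantee a covariant line element, while covariance places essentially no restriction on static solutions. It is shown here that both statements are reversed in the full $3+1$-dimensional vacuum theory. We consider arbitrary local modifications of the constraints and their structure functions, as formal power series in a length $\ell$. Every anomaly-free modification has an invariant effective line element and is equivalent to a higher-curvature action, and every such action arises in this way. We then determine all black-hole line elements of these theories. At order $\ell^{2n}$ they have $2n-1$ coefficients, which obey exactly one linear condition for each of $n=1,2,3$ and none for $n\geq4$. Several models that are covariant in spherical symmetry therefore have no local anomaly-free extension, whereas the expansions of certain other bouncing or regular geometries do have one.
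\end{abstract}

\section{Introduction}

A canonical theory of gravity is defined by constraints on a phase space. Once these constraints are modified, it is no longer clear that their solutions describe a space-time. Bojowald has reviewed the ways in which models of loop quantum gravity fail in this respect \cite{Review}. The strongest statement is a no-go theorem: holonomy-modified Kantowski--Sachs dynamics, inserted in the classical line element, cannot be the static sector of a generalized dilaton gravity \cite{Review,NoGo}. The review also stresses that anomaly freedom need not imply covariance. It leaves open whether an anomaly-free theory retains a geometrical description even for small modifications.

Later work has avoided the no-go theorem by deriving the line element from the modified constraints \cite{ABV,EMG,ZLMY,ZLMY3}. It is now known that essentially any family of static, spherically symmetric metrics solves a covariant $1+1$-dimensional Hamiltonian theory \cite{AB,ZC,ZC2}. Such models can even be obtained from four-dimensional actions, provided non-polynomial curvature invariants are allowed \cite{Borissova}. Covariance within spherical symmetry thus does not select among black-hole geometries.

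Here we impose anomaly freedom on the full theory. We allow derivatives of any order, a modified diffeomorphism constraint and arbitrary structure functions, and we do not prescribe the space-time metric. For vacuum gravity with a local derivative expansion, we prove to all orders that closed brackets imply covariance. We then replace the no-go theorem with a necessary and sufficient condition for a black-hole line element to belong to such a theory.

There are three lines of closely related work. First, canonical rigidity theorems fix the form of the brackets \cite{HKT} or restrict the ansatz for the constraint \cite{GS}. On the Lagrangian side, consistent deformations of general relativity were studied by Wald \cite{Wald} and classified by Barnich, Brandt and Henneaux \cite{BBH}. Section~\ref{s:Local} adapts their classification and uses their method. We need an adapted version because our functions are defined only when the slices are spacelike, and our field redefinitions must not depend explicitly on the coordinates.

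Secondly, Glavan, Mukohyama and Zlosnik \cite{GMZ} have derived first-class constraints on the classical phase space for the cubic curvature action, to first order in its coupling. We extend this to every action and all orders.

Finally, Knorr and Platania \cite{KP} have assumed a covariant local action and found the possible exponents of the leading large-distance correction to the Schwarzschild metric. Explicit solutions for cubic and quartic actions are also known \cite{dRFZ,Cano}. Our classification does not assume a covariant action, and it determines the allowed values of all coefficients.

\section{Models of canonical gravity}

\subsection{Local modifications and space-time structure}

We use ADM variables $z=(q_{ij},p^{ij})$ and multipliers $N^A=(N,N^i)$, and absorb the factor $16\pi G$ in the action. The four-metric made from $q_{ij}$ and $N^A$ is denoted by $g$. A \emph{local function} is a polynomial in $p^{ij}$ and in derivatives of the fields. Its coefficients are smooth in $q_{ij}>0$, $N>0$ and $N^i$, and do not depend explicitly on the coordinates. Each derivative and each $p^{ij}$ has \emph{weight} one, and $\ell$ has weight $-1$.

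A \emph{canonical theory} is given by four formal series
\begin{equation}\label{C}
 C_A=(H,D_i)=C_A^{(0)}+\sum_{n\geq1}\ell^nC_A^{(n)}\,.
\end{equation}
Here $C_A^{(0)}$ are the classical vacuum constraints without cosmological constant, and $C_A^{(n)}$ is a local function of $z$ and its spatial derivatives, of weight $n+2$. By dimensional analysis, a constraint that is smooth around flat space and contains $\ell$ as its only scale has such an expansion. The theory is \emph{anomaly-free} if
\begin{equation}\label{closure}
 \{C[\epsilon_1],C[\epsilon_2]\}=C[F(\epsilon_1,\epsilon_2)]
\end{equation}
for some series $F$ of local bilinear differential operators. The action
\begin{equation}\label{S}
 S=\int\dd^4x\,(p^{ij}\dot q_{ij}-N^AC_A)
\end{equation}
is then invariant under $\delta_\epsilon z=\{z,C[\epsilon]\}$, $\delta_\epsilon N^A=\dot\epsilon^A+F^A(\epsilon,N)$.

An \emph{effective metric} is a series $\tilde g=g+O(\ell)$ of local functions, of total weight zero, such that
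\begin{equation}\label{cov}
 \delta_\epsilon\tilde g=\Lie_{\xi}\tilde g
\end{equation}
on solutions, for some local vector field $\xi$ linear in $\epsilon$. This condition makes the line element of $\tilde g$ gauge independent. Solutions are always power series in $\ell$. Their coefficients may be formal Taylor series in the coordinates, which includes the Taylor series of smooth solutions.

We call a tensor \emph{natural} if it is a linear combination of contracted products of the metric, the volume form, the Riemann tensor and its covariant derivatives. A \emph{covariant action} is a series
\begin{equation}\label{Scov}
 S_{\rm cov}[g]=\int\dd^4x\sqrt{-g}\,\Big(R+\sum_{n\geq1}\ell^{2n}I_n\Big)
\end{equation}
with natural scalars $I_n$ of weight $2n+2$. There are no natural scalars of odd weight.

To compare the two actions, let $y^{ij}$ be the difference between $p^{ij}$ and its classical expression in terms of extrinsic curvature. At $\ell=0$, (\ref{S}) is the Einstein--Hilbert action plus
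\[
 S_{\rm aux}[g,y]=-\int\dd^4x\,\frac{N}{\sqrt q}\Big(y^{ij}y_{ij}-\frac12(y^i{}_i)^2\Big)\,.
\]
A \emph{redefinition} is a weight-preserving local change of fields that is the identity at $\ell=0$. It is invertible as a series and maps solutions to solutions.

\subsection{Two theorems}

\begin{theorem}\label{t:cov}
(a) The action of every anomaly-free canonical theory is related by a redefinition to $S_{\rm cov}[\tilde g]+S_{\rm aux}[\tilde g,\tilde y]$ for some covariant action.

(b) The field $\tilde g$ is an effective metric. On solutions, any other effective metric equals $\tilde g+\sum_n\ell^{2n}h_n(\tilde g)$ with natural tensors $h_n$, up to a formal coordinate change.

(c) Every covariant action arises as in (a) from an anomaly-free theory in which $D_i$ is unmodified and $H$ is a spatial scalar density.
\end{theorem}

\begin{theorem}\label{t:bh}
Fix an anomaly-free canonical theory and an effective metric. On a solution for which this metric is spherically symmetric and reduces to Schwarzschild at $\ell=0$, one can choose coordinates and a mass parameter $M$ such that
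\begin{equation}\label{ds}
 \dd s^2=-e^{2Y}f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega^2
\end{equation}
with
\begin{align}
 f&=1-\frac{2M}{r}+\sum_{n\geq1}\frac{\ell^{2n}}{r^{2n}}\sum_{k=2}^{n+1}a_{nk}\frac{M^k}{r^k}\,,&
 Y&=\sum_{n\geq2}\frac{\ell^{2n}}{r^{2n}}\sum_{k=2}^{n}b_{nk}\frac{M^k}{r^k}\,.\label{form}
\end{align}
The numbers $a_{nk}$ and $b_{nk}$ are independent of $M$ and satisfy
\begin{align}
 a_{12}&=0\,,\label{c1}\\
 46a_{22}+27a_{23}&=6b_{22}\,,\label{c2}\\
 861a_{32}+485a_{33}+270a_{34}&=86b_{32}+45b_{33}\,.\label{c3}
\end{align}
Conversely, every set of real coefficients obeying (\ref{c1})--(\ref{c3}) is realized, for all $M$, by a single anomaly-free theory with unmodified diffeomorphism constraint and a single effective metric.
\end{theorem}

For $r<2M$, the second theorem is a statement about Kantowski--Sachs geometries.

\section{Local functions on Ricci-flat space-times}
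\label{s:Local}

We write $\approx$ for equality on all Ricci-flat Taylor series. The domain of $(q_{ij},N^A)$ is convex, and we fix a smooth orthonormal frame $e^a_\mu(g)$ on it. We use the following standard facts \cite{Penrose,AT,BBH}.

A local function of $g$ that vanishes on Ricci-flat metrics is a local linear combination of the Ricci tensor and its derivatives. Modulo such functions, a free set of variables consists of $g_{\mu\nu}$, the symmetrized derivatives $\partial_{(\rho_1}\cdots\partial_{\rho_j}\Gamma^\lambda_{\mu\nu)}$, and the frame components of the totally symmetrized derivatives $\Psi^{(j)}$ of the Weyl spinor and their conjugates, for $j\geq0$. The spinor $\Psi^{(j)}$ has weight $j+2$ and Lorentz spin $(2+j/2,j/2)$. On shell, natural tensors are the Lorentz-equivariant polynomials in these spinors. We refer to the polynomial degree as the Weyl degree.

Similarly, the classical constraints and their symmetrized spatial covariant derivatives can be used as some of the independent variables on phase space.

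\subsection{Natural forms}

The first lemma is contained in the results of \cite{BBH,AT}. We give a short proof based on conformal representations, as used for operator counting in \cite{HLMM}.

\begin{lemma}\label{l:forms}
On shell, a closed natural $p$-form is constant if $p=0$, and is the exterior derivative of a natural form if $p=1,2,3$.
\end{lemma}

\begin{proof}
At fixed weight the Weyl degree $k$ is bounded. It therefore suffices to prove the claim for the part $\dd_0$ of $\dd$ that preserves $k$. For $k=0$ there are only constants and the volume form. For $k=1$ there are no natural forms, because no $\Psi^{(j)}$ has the spin of a form.

Let $k\geq2$. Represent the components of $\Psi^{(j)}$ by monomials of degrees $(4+j,j)$ in two spinors $(\lambda_A,\mu_{A'})$, and those of $\bar\Psi^{(j)}$ by monomials of degrees $(j,4+j)$. Use one pair of spinors for each of the $k$ factors. With a basis $\theta^{AA'}$ of one-forms,
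\[
 \dd_0=\theta^{AA'}P_{AA'}\,,\qquad P_{AA'}=\sum_{m=1}^k\lambda^{(m)}_A\mu^{(m)}_{A'}\,.
\]
In the Fock inner product, multiplication is adjoint to differentiation. Hence
\[
 [P^{\dagger BB'},P_{AA'}]=\delta^B_A\delta^{B'}_{A'}\Delta+\delta^{B'}_{A'}J_A{}^B+\delta^B_A\bar J_{A'}{}^{B'}\,.
\]
Here $J$ and $\bar J$ are the traceless Lorentz generators, and $\Delta$ is $k$ plus half the degree in the spinors, so that $\Delta\geq3k$.

On invariant $p$-forms, $J$ and $\bar J$ can be transferred to the $\theta$'s. They then contribute $-2j_1(j_1+1)-2j_2(j_2+1)=-p(4-p)$ to the anticommutator of $\dd_0$ and $\dd_0^\dagger$, where $(j_1,j_2)$ is the spin of the form. The result is
\[
 \dd_0\dd_0^\dagger+\dd_0^\dagger\dd_0=P_{AA'}P^{\dagger AA'}+(4-p)(\Delta-p)\,.
\]
This operator is strictly positive for $p<4$, so $\dd_0$ has no cohomology in these degrees.
\end{proof}

\subsection{Coordinate changes}

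Introduce an anticommuting vector field $c^\mu$ and the differential $\gamma$ defined by $\gamma g=\Lie_cg$ and $\gamma c^\mu=c^\nu\partial_\nu c^\mu$. For an array $T$ of local functions with tensor indices,
\[
 \gamma'T=\gamma T-\Lie_cT
\]
measures its failure to transform as a tensor. The operator $\gamma'$ squares to zero, commutes with $\nabla$, and produces no undifferentiated $c$.

\begin{lemma}\label{l:iso}
On on-shell arrays that depend polynomially on the derivatives of $c$ but not on $c$ itself, the cohomology of $\gamma'$ in ghost degree $q$ is the space of natural tensors times $H^q({\rm so}(3,1))$. For $q=0,\ldots,4$, the latter space has dimension $1,0,0,2,0$.
\end{lemma}

\begin{proof}
Use frame components, and let $\gamma_0=\gamma-c^\mu\partial_\mu$ act on individual functions. Define an antisymmetric $\rho^{ab}$ by $\gamma_0e^a_\mu=e^a_\nu\partial_\mu c^\nu-\rho^a{}_be^b_\mu$. The sixteen variables $\partial_\mu c^\nu$ can be exchanged for $\gamma_0g_{\mu\nu}$ and $\rho^{ab}$. Higher derivatives of $c$ can be exchanged, by a triangular transformation, for the $\gamma_0$-variations of the symmetrized derivatives of $\Gamma$.

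The metric, the $\Gamma$-variables and their variations form the de Rham complex of a contractible space. The remaining factor is the Lie-algebra complex of ${\rm so}(3,1)$, with ghost $\rho$ and with coefficients in a sum of finite-dimensional representations. Since the algebra is semisimple, only the invariant coefficients contribute.
\end{proof}

\subsection{Lagrangians}

\begin{lemma}\label{l:lagr}
Let $L$ be a local function of $g$ of positive weight whose Euler--Lagrange expression obeys $\nabla_\mu E_L^{\mu\nu}\approx0$. Then $L\approx\sqrt{-g}\,I+\partial_\mu j^\mu$ with a natural scalar $I$ and local $j^\mu$.
\end{lemma}

\begin{proof}
All equations are on shell. The assumption says that $\gamma(L\,\dd^4x)$ is $\dd$-exact. At positive ghost degree, $\dd$ has no cohomology below form degree four. To see this, order terms by the number of derivatives on the ghosts. The leading part of $\dd$ is then the Koszul differential of their total momentum, which is exact in these degrees. We can therefore complete $L\,\dd^4x$ to a cocycle $\omega$ of $s=\gamma+\dd$, of total degree four.

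The substitution $c\mapsto c+\dd x$ turns $\gamma$ into $s$ and leaves the $\dd x^\mu$ as additional closed generators. Thus $H(s)=\Lambda(\dd x)\otimes H(\gamma)$.

We compute $H(\gamma)$ by filtering with the number $p$ of undifferentiated ghosts. The leading differential is $\gamma'$ acting on $p$-forms. By Lemma~\ref{l:iso}, the first page of the spectral sequence consists of natural $p$-forms times $H^q({\rm so}(3,1))$. The two classes with $q=3$ extend to the Chern--Simons expressions built from the sum of $\rho$ and the spin connection contracted with $c$. Their $\gamma$-variations are the Euler and Pontryagin forms, with $\dd x$ replaced by $c$. The differential on the first page is therefore the exterior derivative.

By Lemma~\ref{l:forms}, all that survives in total degrees one to four is the two Chern--Simons classes and the natural four-forms modulo exact ones. The Euler and Pontryagin forms are proportional to the real and imaginary parts of $\Psi_{ABCD}\Psi^{ABCD}$. They remain independent modulo exact forms because there is no natural three-form of weight three. No combination of the Chern--Simons classes is therefore closed.

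It follows that $H^1(\gamma)=H^2(\gamma)=H^3(\gamma)=0$, and that $H^4(\gamma)$ is represented by natural four-forms. The ghost-free part of $\omega$ now gives $L=\sqrt{-g}\,I+\partial_\mu j^\mu+{\rm const}$. The constant vanishes because $L$ has positive weight.
\end{proof}

\subsection{Gauge modes}

\begin{lemma}\label{l:gauge}
(i) Suppose that a local $h_{\mu\nu}$, linear in arbitrary functions $\epsilon$, solves the linearized Einstein equations on every Ricci-flat background for all $\epsilon$. Then $h\approx\Lie_\xi g$ with $\xi$ local and linear in $\epsilon$.

(ii) Let $\eta$ be a vector field that is either natural, or local and multilinear in one or more arbitrary functions. If $\Lie_\eta g\approx0$, then $\eta\approx0$.
\end{lemma}

\begin{proof}
(i) The principal symbol $\hat h(k)$ with respect to $\epsilon$ obeys
\[
 k^2\hat h_{\mu\nu}=2k_{(\mu}\alpha_{\nu)}\,,\qquad \alpha_\nu=k^\mu\hat h_{\mu\nu}-\tfrac12k_\nu\hat h^\mu{}_\mu\,.
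\]
Thus $\alpha$ vanishes on the complex null cone, and $\alpha=k^2\hat\xi$. The polynomial $\hat\xi$ has local coefficients because division by $k^2$ only requires the inverse of $g^{00}$. We have $\hat h_{\mu\nu}=2k_{(\mu}\hat\xi_{\nu)}$. Subtracting the corresponding Lie derivative lowers the order of $h$, and the claim follows by induction.

(ii) In the multilinear case, the principal symbol obeys $k_{(\mu}\hat\eta_{\nu)}=0$ with the total momentum $k$. In the natural case, the part of lowest Weyl degree, which is at least one, obeys $P_{(a}\eta_{b)}=0$ in the representation of Lemma~\ref{l:forms}. Both equations have only the zero solution in a polynomial ring.
\end{proof}

\section{Effective line element}

We now prove Theorem~\ref{t:cov}. We repeatedly use the fact that a term of order $\ell^n$ in the action can be removed if it vanishes on classical solutions. Such a term is a combination of the classical field equations, so a redefinition of order $\ell^n$ cancels it and changes only higher orders otherwise.

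\subsection{From closed brackets to a covariant action}

Anomaly freedom enters through the following observation: \emph{every Ricci-flat Taylor series $g_0$ is the zeroth order of a solution of the modified theory.}

To construct this solution, keep the multipliers of $g_0$ and solve the constraints at $t=0$ order by order in $\ell$. Each step requires a solution of the linearized classical constraints with a known source. The ansatz $\delta q_{ij}=\phi q_{ij}$, $\delta p^{ij}=\sqrt q\,\nabla^{(i}Z^{j)}$ gives a determined second-order elliptic system for $(\phi,Z^i)$. It can be solved for the second $x^1$-derivatives and therefore has a Taylor-series solution. Hamilton's equations then determine all time derivatives. By (\ref{closure}), $\dot C_A$ is linear in the constraints, so all their time derivatives vanish.

Now suppose that redefinitions have brought the action to the form
\[
 S_{\rm cov}[g]+S_{\rm aux}[g,y]+\ell^n\int\dd^4x\,L+O(\ell^{n+1})\,,
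\]
as is the case for $n=1$. Terms in $L$ that contain $y$ can be removed. The field equations then give $y=O(\ell^{n+1})$ and
\[
 E_{\rm cov}^{\mu\nu}(g)+\ell^nE_L^{\mu\nu}(g_0)=O(\ell^{n+1})\,.
\]
The first term has identically vanishing covariant divergence. Hence $\nabla_\mu E_L^{\mu\nu}(g_0)=0$, and by our observation $g_0$ is an arbitrary Ricci-flat series. Lemma~\ref{l:lagr} allows us to replace $L$ with $\sqrt{-g}\,I$. Induction on $n$ proves part (a).

\subsection{Existence and uniqueness of the metric}

Gauge transformations are symmetries of the action, so $\delta_\epsilon\tilde g$ solves the linearized equations of $S_{\rm cov}$. The same is true of $\Lie_\xi\tilde g$ for any $\xi$. Suppose that $\xi$ has been found such that
\[
 \delta_\epsilon\tilde g-\Lie_\xi\tilde g=\ell^nh+O(\ell^{n+1})
\]
on solutions. Then $h$ solves the linearized Einstein equations for all $\epsilon$. By Lemma~\ref{l:gauge}(i), it is a Lie derivative of the metric up to Ricci terms, which the field equations turn into local terms of higher order. Adjusting $\xi$ order by order proves (\ref{cov}). At $\ell=0$ we have the classical relation $\xi=\epsilon^0n+\epsilon^i\partial_i$ with the unit normal $n$. The map $\epsilon\mapsto\xi$ is therefore invertible.

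Let $g'=\tilde g+\ell^nh+O(\ell^{n+1})$ be another effective metric. By Lemma~\ref{l:gauge}(ii), its vector field differs from $\xi$ only at order $\ell^n$ and higher. Using $\xi$ as the gauge parameter and replacing it with $c$, we obtain
\begin{equation}\label{heta}
 \gamma'h_{\mu\nu}\approx2\nabla_{(\mu}\eta_{\nu)}
\end{equation}
with a local $\eta$ linear in $c$. Applying $\gamma'$ and using Lemma~\ref{l:gauge}(ii) again gives $\gamma'\eta\approx0$.

Write $\eta=c^\alpha\eta_{[\alpha]}+\hat\eta$ with four vector fields $\eta_{[\alpha]}$ and a remainder $\hat\eta$ that contains only derivatives of $c$. Since $\gamma'(c^\alpha\eta_{[\alpha]})=-c^\alpha\gamma'\eta_{[\alpha]}$, these five fields are separately $\gamma'$-closed. By Lemma~\ref{l:iso}, the $\eta_{[\alpha]}$ are natural. Equation (\ref{heta}) for constant $c$ shows that they are Killing fields, so they vanish by Lemma~\ref{l:gauge}(ii).

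Lemma~\ref{l:iso} in degree one now gives $\hat\eta\approx\gamma'\zeta$ for a local vector field $\zeta$. In degree zero, it shows that $h-\Lie_\zeta g$ is natural. We add $\ell^n$ times this natural tensor to $\tilde g$, which keeps the action covariant. We also replace $g'$ with $\exp(-\ell^n\Lie_\zeta)g'$, which is again an effective metric. The two metrics now agree through order $\ell^n$, and induction proves part (b).

\subsection{From a covariant action to closed brackets}

Every Ricci-flat series also extends to a solution of a given $S_{\rm cov}$. At each order one has to solve the linearized Einstein equations with a source that is conserved by the Bianchi identity, which can be done in harmonic gauge.

Let ${\cal D}=\partial_t-\Lie_{\vec N}$ and $\varphi=\ln N$. We work with Lagrangians given by $N\sqrt q$ times spatially covariant polynomials in $p^{ij}/\sqrt q$, $\varphi$, the spatial and extrinsic curvatures, and their derivatives by $\nabla_i$ and $N^{-1}{\cal D}$. The action $S_{\rm cov}+S_{\rm aux}$ is of this type, and all the following steps preserve it. Suppose that it has been brought to the form
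\[
 \int\dd t\,\Big(\int\dd^3x\,p^{ij}{\cal D}q_{ij}-H[N]-\ell^nU\Big)+O(\ell^{n+1})\,,
\]
where $H$ is a spatial scalar density with
\[
 \{H[\epsilon],H[N]\}=C[F(\epsilon,N)]+\ell^nA(\epsilon,N)+O(\ell^{n+1})\,.
\]
This is true for $n=1$. Using the classical evolution equations, we remove all time derivatives of $z$ from $U$. The spatial integral $U$ then depends on $z$ and on $N,{\cal D}N,\ldots,{\cal D}^kN$ for some $k$. We must show that it can be made linear in $N$.

Let ${\cal E}$ and ${\cal E}_i$ be the variations of $\int U\dd t$ by $N$ and $N^i$. Solutions obey $H=-\ell^n{\cal E}$ and $D_i=-\ell^n{\cal E}_i$ through order $\ell^n$. The time derivative of the first equation gives
\begin{equation}\label{prop}
 \int\dd^3x\,\epsilon\,\dot{\cal E}=\int\dd^3x\,{\cal E}_iF^i(\epsilon,N)-A(\epsilon,N)-\{H^{(0)}[\epsilon],U\}
\end{equation}
with the classical $F$. This identity holds on every classical solution with $N^i=0$. On these solutions the time derivatives of $N$ are free variables. By the \emph{order} of an expression we mean the highest such derivative that it contains.

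If $k\geq1$, the variation of ${\cal D}^jN$ by the shift involves at most $j-1$ integrations by parts in time. Thus ${\cal E}_i$, and with it the right-hand side of (\ref{prop}), has order at most $2k-1$. It follows that ${\cal E}$ has order at most $2k-2$. Write $\varphi^{(j)}=\partial_t^j\varphi$ and consider
\[
 N{\cal E}=\sum_{j=0}^k(-\partial_t)^j\frac{\delta U}{\delta\varphi^{(j)}}\,.
\]
The absence of $\varphi^{(2k)}$ means that the second variation of $U$ by $\varphi^{(k)}$ vanishes. Hence $U=\int\dd^3x\,\alpha\varphi^{(k)}+U'$, where $\alpha$ and $U'$ have order less than $k$. The absence of $\varphi^{(2k-1)}$ means that the linearization of $\alpha$ by $\varphi^{(k-1)}$ is self-adjoint. Therefore $\alpha=\delta V/\delta\varphi^{(k-1)}$ with
\[
 V=\int_0^1\dd s\int\dd^3x\,\varphi^{(k-1)}\,\alpha|_{\varphi^{(k-1)}\to s\varphi^{(k-1)}}\,.
\]
These equations hold modulo the classical constraints, and such terms are removed by redefining $N^A$. We restore the shift by $\partial_t\to{\cal D}$, subtract $\dot V$ from $U$, and eliminate ${\cal D}z$ again. This lowers $k$ by one.

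Once $k=0$, we have ${\cal E}_i=0$, and (\ref{prop}) shows that ${\cal E}$ is independent of $N$. The integrand of $U$ is $N$ times a polynomial in $\ln N$ and its derivatives, so $U[sN]\to0$ for $s\to0$. Hence $U=\int\dd^3x\,N{\cal E}(z)$, again up to removable terms.

Equation (\ref{prop}) now states that the bracket of $H+\ell^n{\cal E}$ with itself closes through order $\ell^n$. The brackets involving $D_i$ close by spatial covariance. This completes the induction and proves part (c).

\section{Spherical symmetry}

By Theorem~\ref{t:cov}, the effective line elements of anomaly-free theories are exactly the solutions of covariant actions. To prove Theorem~\ref{t:bh} we have to classify these solutions. Metrics related by a natural redefinition count as different here, because they have different line elements.

\subsection{General form of the line element}

For the metric (\ref{ds}), let $Q_{\mu\nu}$ be the angular part and define
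\[
 u=\frac{M}{r^3}\,,\qquad w=\frac{f}{r^2}\,,\qquad v_\mu=\frac{\nabla_\mu r}{r}\,,\qquad\vartheta=r\frac{\dd}{\dd r}\,.
\]
Then $v^2=w$, $\nabla_\mu\sigma=(\vartheta\sigma)v_\mu$ for functions of $r$, and
\begin{align}
 \nabla_\mu v_\nu&=(w+\tfrac12\vartheta w+w\vartheta Y)(g-Q)_{\mu\nu}+wQ_{\mu\nu}-(1+\vartheta Y)v_\mu v_\nu\,,\label{dv}\\
 \nabla_\lambda Q_{\mu\nu}&=-Q_{\lambda\mu}v_\nu-Q_{\lambda\nu}v_\mu\,.\label{dQ}
\end{align}
The Weyl tensor $W$ is a fixed quadratic expression in $g$ and $Q$ times a scalar $\psi$. With $\nu=e^Y$,
\begin{equation}\label{psi}
 6\psi=\frac{1-f}{r^2}+\frac{(\nu f)'}{\nu r}-\frac{1}{\nu}\Big(\frac{\nu f'}{2}+\nu'f\Big)'\,.
\end{equation}
The quadratic and cubic Weyl scalars are non-zero multiples of $\psi^2$ and $\psi^3$, and $\psi=u$ for the Schwarzschild metric. Parity-odd scalars and symmetric two-tensors vanish by spherical symmetry.

Eliminating the Ricci tensor iteratively, we can write the field equations of (\ref{Scov}) as $G=\sum_n\ell^{2n}T_n$, where $T_n$ is an on-shell natural tensor of weight $2n+2$. Its Weyl degree is at least two, since no $\Psi^{(j)}$ has the spin of a symmetric two-tensor.

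Assume that (\ref{form}) holds below order $\ell^{2n}$. The coefficients of $w$, $Y$ and $\psi$ are then polynomials in $u$ and $r^{-2}$, and those of $\psi$ are divisible by $u$. By (\ref{dv}) and (\ref{dQ}), the source at order $\ell^{2n}$ is $t_1(g-Q)+t_2Q+t_3vv$. The $t_i$ are homogeneous polynomials divisible by $u^2$, of degrees $n+1$, $n+1$ and $n$.

Write the corrections at this order as $\delta f=\ell^{2n}r^2X_n$ and $\delta Y=\ell^{2n}Y_n$. The $tt$- and $rr$-equations are
\[
 (\vartheta+3)X_n=t_1\,,\qquad 2\vartheta Y_n=t_3\,,
\]
and the angular equation follows from the Bianchi identity. Both operators are invertible on monomials divisible by $u^2$. By the linearized Birkhoff theorem, spherically symmetric homogeneous solutions only change $M$ and the coordinates. This proves (\ref{form}).

From now on, all coefficients are evaluated on the Schwarzschild metric, where
\[
 w=r^{-2}-2u\,,\qquad\vartheta u=-3u\,,\qquad\vartheta w=2u-2w\,.
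\]
Let ${\cal P}_n$ be the $(n-1)$-dimensional space of homogeneous polynomials of degree $n$ in $(u,w)$ that are divisible by $u^2$. We have shown that
\[
 X_n=\sum_jx_ju^{n+1-j}w^j\in{\cal P}_{n+1}\,,\qquad Y_n=\sum_jy_ju^{n-j}w^j\in{\cal P}_n\,.
\]

\subsection{Field redefinitions}

By the same argument, a natural symmetric tensor of weight $2n$ takes the form
\begin{equation}\label{h}
 h=\sigma g+\beta Q+\chi\,vv\,,\qquad\sigma,\beta\in{\cal P}_n\,,\quad\chi\in{\cal P}_{n-1}\,.
\end{equation}

\begin{lemma}\label{l:tensors}
Every $\sigma\in{\cal P}_n$ is the value of a natural scalar. For $n\geq4$, every tensor (\ref{h}) is the value of a natural tensor.
\end{lemma}

\begin{proof}
Products of the two Weyl scalars give $u^k$ for all $k\geq2$. On scalars, $\Box=w\vartheta^2+(w+2u)\vartheta$. Therefore
\[
 \Box(u^kw^j)=m(m-1)u^kw^{j+1}+O(u^{k+1})\,,\qquad m=3k+2j\,,
\]
and the scalars $\Box^ju^{n-j}$ span ${\cal P}_n$. We may now work modulo multiples of $g$ and denote (\ref{h}) by $(\beta,\chi)$.

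From (\ref{dv}) and (\ref{dQ}),
\begin{align*}
 \nabla_\mu\nabla_\nu\sigma&:\quad\big((w-u)\vartheta\sigma,\,(\vartheta-1)\vartheta\sigma\big)\,,\\
 B_{\mu\nu}:=\tfrac1{144}\nabla_\mu W_{\alpha\beta\gamma\delta}\nabla_\nu W^{\alpha\beta\gamma\delta}&=u^2(wQ_{\mu\nu}+3v_\mu v_\nu)\,.
\end{align*}
For $n=3$ we thus have $B=(u^2w,3u^2)$ and the Hessian $B'=(u^2w-u^3,-7u^2)$.

Two natural operations raise $n$ by one, namely $({\cal W}h)_{\mu\nu}=W_{\mu\alpha\nu\beta}h^{\alpha\beta}$ and $\Box$. Using
\[
 \Box Q=4vv-2wQ\,,\qquad \Box(vv)=2u^2(g-Q)+2w^2Q-(2w+12u)vv\,,
\]
we find
\begin{align*}
 {\cal W}(\beta,\chi)&=u\,(4\beta-3w\chi,\,-2\chi)\,,\\
 \Box(\beta,\chi)&=\big(\Box\beta-2w\beta+2(w^2-u^2)\chi,\ \Box\chi+4(u-w)\vartheta\chi-(2w+12u)\chi+4\beta\big)\,.
\end{align*}
Modulo $u^3$, a pair is described by the coefficient of $u^2w^{n-2}$ in $\beta$ and that of $u^2w^{n-3}$ in $\chi$. On these two numbers, $\Box$ acts by the invertible matrix
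\[
 \begin{pmatrix}4n^2+6n&2\\4&4n^2+6n-2\end{pmatrix}.
\]
Since $B$ and $B'$ are independent modulo $u^3$, all pairs are obtained modulo $u^3$ for every $n\geq3$.

It remains to obtain the pairs divisible by $u^3$. For $n=4$ they form a three-dimensional space. It is spanned by
\[
 {\cal W}B=(-5u^3w,-6u^3)\,,\qquad{\cal W}B'=(25u^3w-4u^4,14u^3)
\]
and the Hessian $(u^3w-u^4,-10u^3)$, whose coefficients have determinant $-144$. For $n>4$, ${\cal W}$ maps the pairs of degree $n-1$ onto the pairs of degree $n$ divisible by $u^3$, which completes an induction.
\end{proof}

The redefinition $g\mapsto g+\ell^{2n}h$ changes the areal radius to $r(1+\frac12\ell^{2n}(\sigma+\beta))$. Returning to the form (\ref{ds}), we find that $X_n$ and $Y_n$ are shifted by
\begin{equation}\label{shift}
\begin{split}
 X_n&=w\big(\beta+\vartheta(\sigma+\beta)-w\chi\big)-u(\sigma+\beta)\,,\\
 Y_n&=\tfrac12\big(\sigma-\beta-\vartheta(\sigma+\beta)+w\chi\big)\,.
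\end{split}
\end{equation}
The relative change of the surface gravity is $\ell^{2n}$ times
\begin{equation}\label{tau}
 \Big(Y_n+\frac{(\vartheta+4)X_n}{2u}\Big)\Big|_{w=0}=\tau u^n\,,\qquad\tau=y_0+x_1-\frac{3n-1}{2}x_0\,.
\end{equation}
Inserting (\ref{shift}) gives $\tau=0$, as expected for a redefinition.

For $n\geq2$, the map (\ref{shift}) is onto the hyperplane $\tau=0$. Indeed, the choice $\beta=-\sigma$, $\chi=0$ gives $(X_n,Y_n)=(-w\sigma,\sigma)$ and hence any $Y_n$. If we use this freedom to cancel $Y_n$, then $\chi$ gives $X_n=-\frac12w^2\chi$, and $\beta=u^n$ gives an $X_n$ with $x_0\neq0$. The rank is therefore at least $(n-1)+(n-2)+1=2n-2$.

\subsection{Modified dynamics}

The remaining direction requires a change of the dynamics. Add to the Lagrangian a product of Weyl scalars that equals $\lambda\ell^{2n}\psi^{n+1}$ on (\ref{ds}). Its leading effect follows from the reduced action
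\[
 \int\dd r\,\nu\big(2(r-rf)'+\lambda\ell^{2n}r^2\psi^{n+1}\big)\,.
\]
Using (\ref{psi}), the variations by $f$ and $\nu$ give
\begin{align*}
 \vartheta Y_n&=\frac\lambda8(3n-2)(n^2-1)u^n\,,\\
 (\vartheta+3)X_n&=\frac\lambda4(n-1)u^n\big(nu-(3n-1)(n+1)w\big)\,.
\end{align*}
The only non-zero coefficients of the solution are
\begin{equation}\label{dyn}
 (x_0,x_1;y_0)=\frac{\lambda(n-1)}{24n}\big(2(n+2),\,6n(n+1);\,-(3n-2)(n+1)\big)\,.
\end{equation}
They give $\tau=\lambda(n-1)/(6n)$, which is non-zero for $n\geq2$.

Together with Lemma~\ref{l:tensors}, this shows that for $n\geq4$ all $2n-1$ coefficients of order $\ell^{2n}$ can be changed arbitrarily without affecting lower orders.

\subsection{The first three orders}

It is known that natural redefinitions and integrations by parts reduce (\ref{Scov}) to the following form \cite{EGHS,RSW}. There is no term of order $\ell^2$. At order $\ell^4$ there are the two cubic Weyl scalars. At order $\ell^6$ there are the three products of the two quadratic Weyl scalars. In spherical symmetry only $\psi^3$ and $\psi^4$ survive, and their effect is given by (\ref{dyn}).

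The original metric differs from the solution of this action by $\sum_n\ell^{2n}h_n$ with on-shell natural tensors $h_n$. The trace parts are covered by Lemma~\ref{l:tensors}. A traceless part must have spin $(1,1)$, which does not occur at weight two or four.

At weight six, this spin occurs once in $\Psi^{(0)}\Psi^{(2)}$, once in $\Psi^{(1)}\Psi^{(1)}$, and once in each conjugate product. It does not occur in $\Psi^{(4)}$, in $\Psi^{(0)}\bar\Psi^{(2)}$, in $\Psi^{(1)}\bar\Psi^{(1)}$, or in a product of three undifferentiated spinors. There are thus exactly two parity-even traceless tensors. They must be the traceless parts of the independent tensors $B$ and $B'$, and the Hessian $B'$ is a coordinate change.

In particular, there is no correction of order $\ell^2$, which proves (\ref{c1}). Products of corrections therefore begin at order $\ell^8$, and the contributions for $n=2$ and $n=3$ add linearly. Up to normalization, (\ref{shift}) and (\ref{dyn}) give:
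\[
\begin{array}{l|c}
 n=2&(x_0,x_1;y_0)\\\hline
 \text{action }\psi^3&(2,9;-3)\\
 h=u^2g&(-1,-6;\frac72)
\end{array}
\qquad\quad
\begin{array}{l|c}
 n=3&(x_0,x_1,x_2;y_0,y_1)\\\hline
 \text{action }\psi^4&(5,36,0;-14,0)\\
 h=u^3g&(-1,-9,0;5,0)\\
 h=u^2wg&(0,1,-8;-1,\frac92)\\
 h=B&(0,1,-10;-1,5)
\end{array}
\]
In each table the vectors are independent. They span the hyperplanes
\[
 27x_0-8x_1-6y_0=0\,,\qquad 270x_0-55x_1+x_2-45y_0+4y_1=0\,.
\]
Since $r^{-2}=w+2u$, we have $(x_0,x_1;y_0)=(2a_{22}+a_{23},a_{22};b_{22})$ for $n=2$, and
\[
 (x_0,x_1,x_2;y_0,y_1)=(4a_{32}+2a_{33}+a_{34},\ 4a_{32}+a_{33},\ a_{32};\ 2b_{32}+b_{33},\ b_{32})
\]
for $n=3$. The two hyperplanes are then (\ref{c2}) and (\ref{c3}).

Conversely, take any coefficients that obey (\ref{c1})--(\ref{c3}). We match orders $\ell^4$ and $\ell^6$ by means of the tables, and then each higher order by the result of the preceding subsection. No step changes lower orders of the action, so the procedure defines a series (\ref{Scov}). Theorem~\ref{t:cov}(c) supplies the constraints. This completes the proof of Theorem~\ref{t:bh}.

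As a check, the cubic and quartic solutions quoted in \cite{Cano} have coefficients proportional to
\begin{align*}
 (a_{22},a_{23};b_{22})&=(216,-392;-108)\,,\\
 (a_{32},a_{33},a_{34};b_{32},b_{33})&=(0,4608,-8576;0,-1792)\,.
\end{align*}
They satisfy (\ref{c2}) and (\ref{c3}).

\section{Conclusions}

For vacuum gravity with a local derivative expansion, anomaly freedom and general covariance define the same class of theories. Whether a proposed black hole belongs to this class can be decided from the form of its expansion and three linear equations.

\subsection{Comparison of black-hole models}

Let $f_0=1-2M/r$. Both covariant models of \cite{ZLMY} have $f=f_0(1+\ell^2f_0/r^2)$ and are excluded by their corrections of order $\ell^2$. The model of \cite{ABV} has $e^{-2Y}=1-r_0/r$. No non-zero series $r_0(\ell,M)$ is compatible with (\ref{form}), which requires $Y=O(r^{-6})$.

The exterior $f=f_0+\ell^2M^2/r^4$ of loop-modified dust collapse \cite{KSW,LMYZ} violates (\ref{c1}), as does the Hayward metric. For covariant actions this follows already from \cite{KP}. Theorem~\ref{t:cov} shows that deformed brackets offer no way around it. Nor does it help to choose a different metric within the reduced model. The expression (\ref{tau}) is non-zero at order $\ell^2$, and it is unchanged by any $h$ that is regular at the horizon and falls off faster than $1/r$.

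Condition (\ref{c2}) excludes metrics that have an admissible fall-off. The model of \cite{ZLMY3} has
\[
 e^{2Y}f=1-\frac{r^2}{\ell^2}\arcsin\frac{2M\ell^2}{r^3}\,,\qquad e^{-2Y}=1-\frac{4M^2\ell^4}{r^6}\,.
\]
It is of the form (\ref{form}) with $a_{12}=0$, but $(a_{22},a_{23};b_{22})=(-4,\frac{20}{3};2)$ violates (\ref{c2}). The metric with $Y=0$ and $f=1-2Mr^4/(r^5+2M\ell^4)$ was suggested in \cite{KP} as possibly compatible with a local action. Its coefficients $(4,0;0)$ violate (\ref{c2}) as well.

The theorem also gives positive results. Consider $Y=0$ and $f=1-r^2\Phi(u)$, where $\Phi=2u+\sum_{n\geq1}c_n\ell^{2n}u^{n+1}$. Marginally bound radial geodesics obey the modified Friedmann equation $\dot r^2/r^2=\Phi$. This family is realized if and only if $c_1=c_2=c_3=0$. In particular, the bouncing law
\[
 \Phi=2u\big(1-(2\ell^2u)^k\big)
\]
is realized exactly for the integers $k\geq4$, while the usual holonomy modification gives $k=1$. The expansion of $\Phi=2u(1+(2\ell^2u)^4)^{-1/4}$, which has a de Sitter core, is realized too.

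\subsection{Lessons for loop quantum gravity}

In the setting considered here, modified structure functions do not signal a loss of Riemannian geometry at any order in $\ell$. They show only that the canonical fields need not be the components of an effective metric. A separate covariance condition, indispensable in spherical symmetry \cite{Review,EMG}, can always be met once the brackets of the full theory close. At the same time, a covariant midisuperspace model is not evidence that such a full theory exists.

Both theorems concern formal series. The necessary conditions apply to any theory at finite $\ell$ whose constraints, metric and solutions have expansions of the assumed kind. The existence statements do not include convergence. They therefore do not establish a bounce or a regular core at Planckian curvature, and they do not address signature change there. Matter and a cosmological constant have not been included.

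A model excluded by Theorem~\ref{t:bh} can be part of a consistent vacuum theory only if that theory has no expansion of the form (\ref{C}), or if its metric is not a local series. This may happen through additional fields, through non-locality, or through functions that are not smooth at flat space, as in \cite{Borissova}. A derivation of such a model from loop quantum gravity would have to exhibit a feature of this kind.

\end{document}
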